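# Steklov eigenvalues of manifolds with edges: a variational proof of the sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ivrii's formula
$$\mathsf N(\lambda)=\kappa_0\lambda^d+O(\lambda^{d-1})$$
for the Dirichlet-to-Neumann operator of a compact manifold with edges. Two elementary inequalities compare $\mathsf N$ with the Dirichlet and Neumann counting functions of the Laplacian on the faces. The same reduction gives his two-term formula for outer edges. His accompanying formulas for Riesz means are not reproved; we show that the first of them cannot hold for all orders.

## 1. Introduction

Throughout, $X$ is a compact connected Riemannian manifold with edges, of dimension $d+1\ge2$. Near a boundary point it is diffeomorphic to a half-space, or to the product of $\mathbb R^{d-1}$ with a quadrant or with the complement of a quadrant. The metric is smooth in these charts. We write $Y$ for the boundary, $\nu$ for the inner normal, $Z$ for the edge and $\alpha(z)$ for the dihedral angle. An edge is *inner* if $\alpha<\pi$ and *outer* if $\alpha>\pi$.

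Let $\mathsf N(\lambda)$ count the eigenvalues below $\lambda$ of the Dirichlet-to-Neumann operator $\Lambda$. Denote by $\mathsf n(q)$ the largest dimension of a subspace on which a form $q$ is negative definite. By the min-max principle,
$$\mathsf N(\lambda)=\mathsf n(Q),\qquad Q(w)=\int_X|\nabla w|^2-\lambda\int_Y|w|^2,\quad w\in H^1(X).\tag{1.1}$$
Ivrii [9, Theorems 4.1 and 4.2] showed that
$$\mathsf N(\lambda)=\kappa_0\lambda^d+O(\lambda^{d-1}),\qquad \kappa_0=(2\pi)^{-d}\omega_d\operatorname{vol}Y,\tag{1.2}$$
where $\omega_d$ is the volume of the unit ball. For outer edges, under a non-periodicity condition, he obtained
$$\mathsf N(\lambda)=\kappa_0\lambda^d+\kappa_1\lambda^{d-1}+o(\lambda^{d-1}).\tag{1.3}$$
His proof follows the singularities of $e^{it\Lambda}$ at the edge. We work with the form (1.1) instead.

Cutting $Y$ along $Z$ gives a compact Riemannian manifold $M$ with *smooth* boundary, the union of the faces. The map $\partial M\to Z$ is a double cover.

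**Definition 1.1.** A *branching trajectory* follows geodesics of $M$. When it meets $Z$ transversally, it continues into either adjacent face with the same momentum along $Z$. A point of $S^*M$ is *partially periodic* if some such trajectory returns to it after finitely many reflections.

The generalized flow of [9] contains these trajectories, so its non-periodicity condition implies ours.

We quote the following classical theorem about scalar differential operators. Here and below $h=\lambda^{-1}$, and $B^*$ denotes the open unit coball bundle.

**Theorem 1.2.** *Let $M$ be a compact $d$-dimensional Riemannian manifold with smooth boundary.*

(i) (Seeley [15]; see also [6], [14].) *The numbers $\mathsf N_{\mathsf D}(\lambda)$ and $\mathsf N_{\mathsf N}(\lambda)$ of Dirichlet and Neumann eigenvalues of its Laplacian below $\lambda^2$ both equal $(2\pi)^{-d}\omega_d\operatorname{vol}(M)\lambda^d+O(\lambda^{d-1})$.*

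(ii) (Ivrii [6]; in semiclassical form, [7, Chapter 5], [8, Section 7.4].) *Suppose that the periodic points of the ordinary billiard in $M$ have measure zero. Let*
$$q(f)=\int_M\bigl(G_h[df]-\lambda^2\rho_h|f|^2\bigr)dy,$$
*with coefficients smooth in $(y,h)$, $G_0[\eta]=|\eta|^2$ and $\rho_0=1$. The indices of $q$ on $H^1_0(M)$ and on $H^1(M)$ are, respectively,*
$$\mathsf n_{\mathsf D,\mathsf N}(q)=(2\pi h)^{-d}\operatorname{vol}\{G_h[\eta]<\rho_h\}\mp\tfrac14(2\pi h)^{1-d}\operatorname{vol}B^*\partial M+o(h^{1-d}).$$

**Remark 1.3.** (i) We prove (1.2) and (1.3) under the hypotheses of [9]. The whole proof of (1.2) is in Section 2 and Subsection 4.1, and it quotes only Theorem 1.2(i). Section 3 is needed only for (1.3). It uses Theorem 1.2(ii) and geometrical optics at transversal points of a smooth boundary.

(ii) The theorems of [9] also contain formulas for the Riesz means $\mathsf N*\lambda_+^{r-1}$, numbered (4.5) and (4.7) there. **These are not proved here.** Their exponents are misprinted. The evident meaning of the first is an expansion in the powers $\lambda^{d+r-k}$, with remainder $O(\lambda^{d-1})$, for every $r>0$. Appendix A shows that this assertion is false. It may well hold for small $r$, which we do not decide.

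## 2. Reduction to the faces

### 2.1. Toy-model: an interval

Let $\lambda\ell\ge1$ and $E=e^{-\lambda\ell/2}$. Let $\varphi$ be the positive multiple of $\sinh\lambda(\ell-t)$ with norm one in $L^2(0,\ell)$. With $L=\lambda\ell$,
$$\varphi=\sqrt{2\lambda}\,\bigl(1-4Le^{-2L}-e^{-4L}\bigr)^{-1/2}\bigl(e^{-\lambda t}-e^{\lambda t-2L}\bigr).$$
Hence, for $\varphi_\infty=\sqrt{2\lambda}\,e^{-\lambda t}$ and $0\le t\le\ell$,
$$|\varphi-\varphi_\infty|+h|\partial_t(\varphi-\varphi_\infty)|+h|\partial_\ell\varphi|\le C\lambda^{1/2}E^2.\tag{2.1}$$
One factor $E$ will be used to absorb powers of $\lambda\ell$.

**Proposition 2.1.** *If $v\in H^1(0,\ell)$ and $\int v\varphi\,dt=0$, then*
$$\lambda|v(0)|^2\le\tfrac12\|v'\|^2,\qquad \max|v|\le\ell^{1/2}\|v'\|.\tag{2.2}$$

*Proof.* Put $\Phi(t)=\int_t^\ell\varphi$. Then $v(0)\Phi(0)=-\int v'\Phi\,dt$, and
$$\frac{\Phi(t)}{\Phi(0)}=\frac{\sinh^2(\lambda(\ell-t)/2)}{\sinh^2(\lambda\ell/2)}\le e^{-\lambda t}.$$
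The Cauchy–Schwarz inequality gives the first bound. Since $v$ has mean zero for a positive weight, $|v|\le\int|v'|$, which gives the second. ∎

### 2.2. General case

Near $\partial M$ write $y=(s,z)$ in normal coordinates, with $s=\operatorname{dist}(y,\partial M)$. Then $|df|^2=|f_s|^2+|d_zf|^2$. Fix small constants $c,\delta>0$, and let $R\ge\max(2,c^{-1})$. We use a collar
$$\mathcal C=\{(y,t):y\in M',\ 0<t<\ell(y)\}$$
of one of two kinds:

- **(A)** for arbitrary edges, $M'=\{s>Rh\}$ and $\ell=c\min(s,\delta)$;
- **(B)** if all edges are outer, $M'=M$ and $\ell=\delta$.

The map $(y,t)\mapsto\exp_y(t\nu)$ embeds $\mathcal C$ in $X$. In case (A) it also embeds the larger set with $R=0$. In these coordinates
$$\int_{\mathcal C}|\nabla w|^2=\iint\bigl(G(y,t)[d_yw]+J(y,t)|w_t|^2\bigr)\,dt\,dy.$$
The coefficients are smooth, $G(y,0)[\eta]=|\eta|^2$, and $J=1-tH+O(t^2)\ge\frac34$, where $H$ is the sum of the principal curvatures.

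Let $Q_{\mathcal C}$ be the part of $Q$ coming from $\mathcal C$ and its base $M'$. Decompose $w\in H^1(\mathcal C)$ as
$$w=f\varphi+v,\qquad f(y)=\int_0^{\ell(y)}w\varphi\,dt\in H^1(M').\tag{2.3}$$
Then $\int v\varphi\,dt=0$, so (2.2) gives
$$Q_{\mathcal C}(v)\ge\tfrac13\int_{\mathcal C}|\nabla v|^2.\tag{2.4}$$
Put $\|f\|_\lambda^2=\|df\|^2+\lambda^2\|f\|^2$ and
$$q(f)=\int_{M'}\Bigl(G(y,\tfrac h2)[df]-\lambda^2\bigl(2-J(y,\tfrac h2)\bigr)|f|^2\Bigr)dy=\|df\|^2-\lambda^2\|f\|^2+O(h)\|f\|_\lambda^2.\tag{2.5}$$

**Proposition 2.2.** *For $0<\varepsilon\le1$,*
$$|Q_{\mathcal C}(w)-q(f)-Q_{\mathcal C}(v)|\le\varepsilon\int_{\mathcal C}|\nabla v|^2+C_0\varepsilon^{-1}\mathcal R(f),\tag{2.6}$$
*with $C_0$ independent of $R$. Here $\mathcal R(f)=h^2\|f\|_\lambda^2$ in case* (B), *while in case* (A)
$$\mathcal R(f)=h\|f\|_\lambda^2+\int_{Rh<s<\delta}e^{-c\lambda s/2}\bigl(|f_s|^2+\lambda^2|f|^2\bigr)dy.$$

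*Proof.* Fix $y$; integrals and norms in this proof are in $t$. We have $d_y(f\varphi)=\varphi\,df+f\varphi_s\,ds$. In case (B), and for $s>\delta$ in case (A), we have $\varphi_s=0$ and $E=O(h^2)$.

Consider first $Q_{\mathcal C}(f\varphi)$. By the normalization and (2.1),
$$\int\varphi^2=1,\qquad\int t\varphi^2=\tfrac h2+O(hE),\qquad\int t^2\varphi^2=O(h^2).$$
Taylor's formula and (2.1) now give
$$\int\varphi^2G[df]=G(y,\tfrac h2)[df]+O(h^2+hE)|df|^2,$$
$$\int J\varphi_t^2-\lambda\varphi(0)^2=\lambda^2\bigl(J(y,\tfrac h2)-2+O(h^2+E)\bigr).$$
The terms containing $\varphi_s$ are $O(E)\,\lambda|f|\,(|f_s|+h|df|+\lambda|f|)$. Therefore $Q_{\mathcal C}(f\varphi)=q(f)+O(\mathcal R(f))$.

Consider next the cross term of $f\varphi$ and $v$, with $G$ and $J$ frozen at $t=0$. We have $\varphi_{tt}=\lambda^2\varphi$ and $\int v\varphi=0$. Differentiating the last identity gives $\int\varphi\,d_yv=-(\int\varphi_sv)\,ds$. So the cross term equals
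$$-f_s\int\varphi_s\bar v+f\int\varphi_s\bar v_s+f\Bigl(\varphi_t(\ell)\bar v(\ell)-(\varphi_t+\lambda\varphi)(0)\bar v(0)\Bigr).$$
By (2.1) and (2.2) this is $O(E)(|f_s|+\lambda|f|)\|\nabla v\|$. Unfreezing the coefficients adds at most
$$C\|t\nabla(f\varphi)\|\,\|\nabla v\|\le Ch(|df|+\lambda|f|)\|\nabla v\|.$$
Young's inequality and integration in $y$ give (2.6). ∎

### 2.3. Stretching the faces

In case (A) the exponential part of $\mathcal R$ is not small at distance $O(h)$ from the edge. Cutting away the zone where it matters would cost a factor $\log\lambda$. However, it contains no derivatives along the edge, and a change of the variable $s$ alone absorbs it. Put
$$I(f)=\int_{Rh<s<\delta}(\lambda s)^{-4}\bigl(|f_s|^2+\lambda^2|f|^2\bigr)dy.$$

**Proposition 2.3.** *Fix $R$ in case* (A). *For small $h$ there are linear bijections $U_\pm:H^1(M')\to H^1(M)$, taking $H^1_0$ onto $H^1_0$, with the following properties. For $F=U_\pm f$ we have $\|F\|^2=(1+O(h))\|f\|^2$, $\|F\|_\lambda\asymp\|f\|_\lambda$, and*
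$$\pm\bigl(\|dF\|^2-\|df\|^2\bigr)\ge\tfrac13I(f)-\lambda\int_{\partial M'}|f|^2-Ch\|f\|_\lambda^2.\tag{2.7}$$

*Proof.* Let $P=1\pm h^2\min(s,\delta)^{-2}$. Let $\sigma:[Rh,\delta]\to[0,\delta]$ be the increasing bijection with $\sigma'=k/P$, where $k$ is constant. Since $\int_{Rh}^\delta h^2s^{-2}ds=O(h)$, we have $k=1+O(h)$ and $\sigma(s)=s+O(h)$. Define
$$F(\sigma(s),z)=P^{1/2}f(s,z)\quad\text{for }s<\delta,\qquad F=P^{1/2}f\quad\text{elsewhere}.$$
For $s\ge\delta$, $P$ is a constant $1+O(h^2)$. For $s<\delta$, the densities $|F|^2d\sigma$, $|d_zF|^2d\sigma$ and $|F_\sigma|^2d\sigma$ become
$$|f|^2ds,\qquad|d_zf|^2ds,\qquad|Pf_s+\tfrac12P'f|^2ds$$
up to factors $1+O(h)$. The volume density also changes by such a factor. This proves the first two properties.

Put $a=hf_s/s$ and $b=hf/s^2$, so that $Pf_s+\frac12P'f=f_s\pm(h/s)(a-b)$. Since $\partial_s(h^2s^{-3}|f|^2)=2\operatorname{Re}\bar ab-3|b|^2$,
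$$\pm\bigl(|Pf_s+\tfrac12P'f|^2-|f_s|^2\bigr)=\Bigl(2\pm\frac{h^2}{s^2}\Bigr)|a-b|^2+|b|^2+\partial_s\bigl(h^2s^{-3}|f|^2\bigr).$$
The first two terms on the right sum to at least $\frac13(|a|^2+|b|^2)$, whose integral is at least $\frac13I(f)$. Integrate the last term by parts against the smooth volume density. As $h^2s^{-3}\le\lambda$, the result is at least $-\lambda\int_{\partial M'}|f|^2-C\lambda\|f\|^2$. ∎

## 3. Microlocal analysis

In this section all edges are outer, and the partially periodic points have measure zero. The latter forces $d\ge2$. We use the collar (B).

### 3.1. The edge as a boundary condition

Extend (2.3) by setting $v=w$ outside $\mathcal C$, and let $\Sigma=\partial M\times(0,\delta)$. Let $\mathcal V$ be the space of $v\in H^1(X\setminus\Sigma)$ such that $\int v\varphi\,dt=0$ in $\mathcal C$ and the jump of $v$ across $\Sigma$ has the form $b(v)\varphi$, with $b(v)\in H^{1/2}(\partial M)$. Then (2.3) identifies $H^1(X)$ with the pairs
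$$(f,v)\in H^1(M)\times\mathcal V,\qquad f|_{\partial M}=b(v).$$
Gradients of $v$ are taken off $\Sigma$. By (2.4), $Q(v)\ge\frac13\|\nabla v\|^2$. Define a positive operator $\mathcal M$ in $L^2(\partial M)$ by
$$(\mathcal Mb,b)=\min\{hQ(v):b(v)=b\}.$$
It satisfies the crude bounds
$$h^C\|b\|^2_{H^{1/2}}\le(\mathcal Mb,b)\le h^{-C}\|b\|^2_{H^{1/2}}.\tag{3.1}$$
Indeed, $\|v\|\le C\|\nabla v\|$ by (2.2) and Poincaré's inequality, so the trace theorem gives the lower bound. For the upper bound, take $\eta\in C_0^\infty(h,2h)$, a rescaled bump with $\int\eta\varphi=1$. Extend $b\,\eta(t)$ from $\Sigma$ to $w\in H^1(X)$, and use its component $v$.

The toy-model at $p=(z,\xi)\in B^*Z$ is the planar sector $\mathcal X$ of angle $\alpha(z)$. It consists of two quadrants, with coordinates $(s,t)$, and a fan of angle $\alpha-\pi$ between them. Define $\mathcal V_0$ like $\mathcal V$, with $\sqrt2e^{-t}$ in place of $\varphi$; now $b(V)\in\mathbb C^2$. Define a Hermitian $2\times2$ matrix $m(p)$ by
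$$(m(p)b,b)=\inf_{b(V)=b}Q_\xi(V),\qquad Q_\xi(V)=\int_{\mathcal X}\bigl(|\nabla V|^2+|\xi|^2|V|^2\bigr)-\int_{\partial\mathcal X}|V|^2.$$
Its eigenvalues $m_1,m_2$ lie in a fixed interval $[C^{-1},C]$. The upper bound is clear. For the lower bound, note that $Q_\xi(V)\ge\frac12\|\nabla V\|^2$. Moreover each jump $\sqrt2b_je^{-t}$ differs from a constant by $O(\|\nabla V\|)$ in $L^2(0,1)$, whence $|b|\le C\|\nabla V\|$.

A *packet at $p$* is an $L^2$-bounded family of functions whose semiclassical wave front set, fibre infinity included, lies in $\{p\}$. Locally we regard functions on $\partial M$ as $\mathbb C^2$-valued functions on $Z$.

**Proposition 3.1.** *If $u$ is a packet at $p=(z_0,\xi)\in B^*Z$ and $\xi\ne0$, then $\mathcal M^{\pm1/2}u=m(p)^{\pm1/2}u+o(1)$ in $L^2$.*

*Proof.* By linearity and (3.1), assume that $u=ke$, where $k$ is a scalar packet of norm one supported near $z_0$, and $m(p)e=m_0e$, $|e|=1$. It suffices to prove
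$$\limsup(\mathcal Mu,u)\le m_0,\qquad\limsup(\mathcal M^{-1}u,u)\le m_0^{-1}.\tag{3.2}$$
Indeed, for $S=\mathcal M/m_0$ these give $\|(S^{1/2}-S^{-1/2})u\|\to0$, and $|x^{\pm1/2}-1|\le|x^{1/2}-x^{-1/2}|$ for $x>0$.

Near $z_0$ use coordinates $(z,x)$ with $x\in\mathcal X$. On $\mathcal C$ take $x=(s,t)$. On the fan take polar normal coordinates about $Z$, with the angle rescaled linearly. These coordinates are bi-Lipschitz, and the metric tends to the Euclidean one at $(z_0,0)$.

Let $W$ be Lipschitz with bounded support in $\overline{\mathcal X}$, and let $V'\in\mathcal V_0$ be its component as in (2.3). Such $V'$ are dense in $\mathcal V_0$. The component $v'$ of $\lambda^{1/2}k(z)W(\lambda x)$ equals $\lambda^{1/2}k(z)V'_h(\lambda x)$, where $V'_h\to V'$ in $H^1$ by (2.1). Since $h\,dk=i\xi k+o(1)$, we get $hQ(v')\to Q_\xi(V')$. If $b(V')=e$, an $o(1)$ correction of $W$ makes $b(v')=u$. This proves the first bound in (3.2).

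For the second, take any $v\in\mathcal V$ with $hQ(v)\le1$, and put
$$V_h(x)=h^{1/2}\int v(z,hx)\bar k(z)\,dz.$$
These functions are defined on domains exhausting $\mathcal X$, and $\|\nabla V_h\|\le C$. As $\xi_j\neq0$ for some $j$, we can write $k=h\partial_{z_j}k'+O(h^\infty)$ with $\|k'\|\le C\|k\|$. Integration by parts then gives $\|V_h\|\le C\|k\|+O(h^\infty)$. Along a subsequence, $V_h$ therefore converges weakly to some $V\in\mathcal V_0$, and $(b(v),u)\to(b(V),e)$.

For $v'$ as above we have $hQ(v,v')\to Q_\xi(V,V')$. To see this, freeze the metric at $(z_0,0)$, where $v'$ concentrates, and move the $z$-derivatives onto $k$. We have $-h^2\sum\partial_{z_j}^2k=|\xi|^2k+r$ with $r$ a packet of norm $o(1)$. Its contribution is $o(1)$, by the last estimate with $r$ in place of $k$.

The Cauchy–Schwarz inequality for $Q$ now gives $|Q_\xi(V,V')|^2\le Q_\xi(V')$, so $Q_\xi(V)\le1$. Hence $m_0|(b(V),e)|^2\le1$. Since $(\mathcal M^{-1}u,u)$ is the supremum of $|(b(v),u)|^2$ over such $v$, (3.2) follows. ∎

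### 3.2. Reflection from the edge

Put $q^\theta(f)=q(f)+\theta h\|f\|_\lambda^2$. On $H^1_0(M)$ this form is degenerate for only $O(h^{-d})$ values $\theta\in[-1,1]$. For either sign, choose $\theta=\theta_\pm(h)\in\pm[h^{1/4},2h^{1/4}]$ at distance at least $h^{d+1}$ from these values. Then
$$\text{the Dirichlet problem for }q^\theta\text{ has an inverse of norm }O(h^{-C}).\tag{3.3}$$
Apply Theorem 1.2(ii) for fixed $\theta$, and use monotonicity in $\theta$. For $\theta=\theta_\pm(h)\to0$ we obtain
$$\mathsf n_{\mathsf D,\mathsf N}(q^\theta)=\kappa_0\lambda^d+\Bigl(\frac{(d-1)\omega_d}{2(2\pi)^d}\int_YH\,dy\mp\frac{\operatorname{vol}B^*Z}{2(2\pi)^{d-1}}\Bigr)\lambda^{d-1}+o(\lambda^{d-1}).\tag{3.4}$$

For $b\in H^{1/2}(\partial M)$, let $f$ be its extension that is $q^\theta$-orthogonal to $H^1_0(M)$. Put $(\mathcal Db,b)=hq^\theta(f)$. Then
$$\mathsf n(\mathcal D)=\mathsf n_{\mathsf N}(q^\theta)-\mathsf n_{\mathsf D}(q^\theta)=(2\pi h)^{1-d}\bigl(\operatorname{vol}B^*Z+o(1)\bigr).\tag{3.5}$$

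A *chord* is a geodesic segment in $M$ that meets $\partial M$ exactly at its ends, and transversally. Its ends define points of $B^*\partial M$. Put $\tau(p)=(1-|\xi|^2)^{1/2}$.

Geometrical optics gives the following. For every packet $k_2$ at the end of a chord there is a packet $k_1$ at its start such that, in $H^{-1/2}$,
$$\mathcal D(k_1+k_2)=-i\tau_1k_1+i\tau_2k_2+r_1+r_2+O(h^\infty),\tag{3.6}$$
where $r_1,r_2$ are packets of norm $o(1)$ at the same points. Indeed, the transversal parametrix ([5, §24.2], [16, Chapters 10 and 12]) gives a solution modulo $O(h^\infty)$ along the chord with these Cauchy data. By (3.3) it differs from an exact solution by $O(h^\infty)$.

**Proposition 3.2.** *If $\gamma=\gamma(h)\to1$, then*
$$(2\pi h)^{d-1}\,\mathsf n(\mathcal D+\gamma\mathcal M)\to\frac1\pi\int_{B^*Z}\sum_{j=1}^2\arctan\frac{\tau}{m_j}\,dp.$$

*Proof.* Let $T=\mathcal M^{-1/2}\mathcal D\mathcal M^{-1/2}$. For each $h$ it is bounded and self-adjoint. We show that its local spectral measures tend to Cauchy distributions.

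(i) *Coherent states.* Up to a null set, split $Z$ into finitely many patches with volume-preserving coordinates, over which $\partial M\to Z$ is trivial. Let $\psi_p$ be the Gaussian coherent state at $p$, restricted to its patch. Up to $o(1)$ it is a packet of norm one. Put $\Pi_p=(\cdot,\psi_p)\psi_p\otimes I_2$, so that $(2\pi h)^{1-d}\int\Pi_p\,dp\le I$. Define
$$\Omega=(2\pi h)^{1-d}\int_{B^*Z}\tau^{-1}\Pi_p\,dp.$$
Since $\tau^{-1}$ is integrable, $\operatorname{Tr}\Omega=O(h^{1-d})$.

Call $p'$ an *ancestor* of $p\in B^*Z$ if a chain of one or more chords, joined as in Definition 1.1, leads from $p'$ to $p$. The set $\mathcal A$ of ancestors of $p$ is countable. Liouville measure is the product of $dp$ and length along chords. So, by hypothesis, the points that are their own ancestors form a null set. Add to it $\{\xi=0\}$ and the fibres over the patch boundaries.

The billiard map of $M$ is a measure-preserving bijection modulo null sets. Hence almost every $p$ has the following property: each point of $\mathcal A\cup\{p\}$ avoids our null set and is the end of two chords, one on each sheet. Fix such a $p$.

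(ii) *No wave returns to $p$.* Let $e_1,e_2$ be orthonormal eigenvectors of $m(p)$. Take $\psi=\psi_pe_j$, $\operatorname{Im}\zeta=1$ and $u=(T-\zeta)^{-1}\psi$. We claim that, along any sequence $h\to0$ on which $(\Omega u,u)$ is bounded,
$$(u,\psi)\to(-i\tau/m_j-\zeta)^{-1}.\tag{3.7}$$

It is enough to prove this along each free ultrafilter on the sequence. Bounded families in $L^2$, with the limit scalar product and modulo null families, form a Hilbert space. Packets at different points span orthogonal closed subspaces of it. Let $u_{p'}$ and $\psi_{(p')}$ be the projections of $u$ and $\psi$ on the subspace at $p'\in\mathcal A\cup\{p\}$.

The part of $\Omega$ coming from small neighbourhoods of finitely many such points is nonnegative and uniformly bounded. It acts on their subspaces as $\tau(p')^{-1}$. Therefore
$$\sum_{p'}\tau(p')^{-1}\|u_{p'}\|^2\le\lim(\Omega u,u)<\infty.\tag{3.8}$$

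Put $b=\mathcal M^{-1/2}u$, so that $\mathcal Db=\mathcal M^{1/2}(\zeta u+\psi)$. By Proposition 3.1, when tested against packets at $p'$, the families $b$ and $\mathcal Db$ act as
$$b_{p'}=m^{-1/2}u_{p'},\qquad g_{p'}=m^{1/2}(\zeta u_{p'}+\psi_{(p')}).$$
Define the amplitudes
$$a^{\rm in}_{p'}=\tau^{-1/2}(g_{p'}+i\tau b_{p'}),\qquad a^{\rm out}_{p'}=\tau^{-1/2}(g_{p'}-i\tau b_{p'}).$$
Each has one component on each sheet. For $p'\ne p$,
$$\|a^{\rm in}_{p'}\|^2-\|a^{\rm out}_{p'}\|^2=4\operatorname{Im}(g_{p'},b_{p'})=4\|u_{p'}\|^2\ge0.$$

Now take a chord ending over $\mathcal A\cup\{p\}$, and let $k=k_1+k_2$ be as in (3.6). Since $(\mathcal Dk,k)$ is real, in the limit $\tau_1\|k_1\|^2=\tau_2\|k_2\|^2$. The identity $(\mathcal Db,k)=(b,\mathcal Dk)$ becomes
$$\tau_2^{1/2}(a^{\rm in},k_2)=-\tau_1^{1/2}(a^{\rm out},k_1);$$
the $O(h^\infty)$ term disappears by (3.1). As $k_2$ is arbitrary, the incoming component at the end of the chord has norm at most that of the outgoing component at its start.

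Different chords start at different points of $B^*\partial M$, and $p\notin\mathcal A$. Summing over the chords gives
$$\|a^{\rm in}_p\|^2+\sum_{\mathcal A}\|a^{\rm in}_{p'}\|^2\le\sum_{\mathcal A}\|a^{\rm out}_{p'}\|^2\le\sum_{\mathcal A}\|a^{\rm in}_{p'}\|^2.$$
The last sum is finite by (3.8), so $a^{\rm in}_p=0$. This says that $\zeta u_p+\psi=-i\tau m^{-1}u_p$, which proves (3.7).

(iii) *Averaging over $p$.* Let $\zeta_n=i+1/n$ and
$$K_h(p)=\sum_{n\ge1}\sum_{j=1}^22^{-n}\bigl\|\Omega^{1/2}(T-\zeta_n)^{-1}\psi_pe_j\bigr\|^2.$$
Then $\int K_h\,dp\le(2\pi h)^{d-1}\operatorname{Tr}\Omega\le C$.

The limit in (3.7) is the Stieltjes transform of the centred Cauchy distribution of scale $\tau/m_j$. Let $\mu_p$ be the sum of these two distributions, and let $\mu=\int_{B^*Z}\mu_p\,dp$. Convergence of Stieltjes transforms at all $\zeta_n$ implies weak convergence of the measures. Thus, for an open interval $\Delta$,
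$$\operatorname{Tr}\bigl(1_\Delta(T)\Pi_p\bigr)\to\mu_p(\Delta)$$
along every sequence on which $K_h(p)$ is bounded. Consequently, for each $\varepsilon>0$,
$$\liminf\bigl[\operatorname{Tr}(1_\Delta(T)\Pi_p)+\varepsilon K_h(p)\bigr]\ge\mu_p(\Delta).$$
Apply Fatou's lemma, and then let $\varepsilon\to0$:
$$\liminf\,(2\pi h)^{d-1}\operatorname{rank}1_\Delta(T)\ge\mu(\Delta).\tag{3.9}$$

(iv) *Conclusion.* For $\Delta=(-\infty,0)$ we have $\mu(\Delta)=\operatorname{vol}B^*Z$. By (3.5), the limit in (3.9) then exists and equality holds. Hence (3.9) for $(-\infty,-1-\varepsilon)$ and for $(-1+\varepsilon,0)$ bounds the normalized number of eigenvalues below $-\gamma$ from both sides. Its limit is $\mu(-\infty,-1)$, which is the stated integral. ∎

## 4. Main results

### 4.1. From the faces to Weyl asymptotics

**Proposition 4.1.** *For arbitrary edges and large $\lambda$,*
$$\mathsf N_{\mathsf D}(\lambda-C)\le\mathsf N(\lambda)\le\mathsf N_{\mathsf N}(\lambda+C)+C\lambda^{d-1},\tag{4.1}$$
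*where $\mathsf N_{\mathsf D}$ and $\mathsf N_{\mathsf N}$ refer to the Laplacian on $M$.*

*Proof.* Use the collar (A) and take $\varepsilon=\frac13$ in (2.6). Fix $R$ so that $3C_0e^{-cx/2}\le\frac13x^{-4}$ for $x\ge R$. The last term of (2.6) is then at most $\frac13I(f)+Ch\|f\|_\lambda^2$.

(i) Let $F\in H^1_0(M)$ and $f=U_+^{-1}F$. The function $w=f\varphi$, extended by zero, lies in $H^1(X)$. By (2.5)–(2.7),
$$Q(w)\le(1+Ch)\|dF\|^2-(1-Ch)\lambda^2\|F\|^2.$$
This gives the lower bound.

(ii) Let $w\in H^1(X)$. Define $f$ by (2.3) and put $F=U_-f$. The prism
$$\mathcal T=\{0<s<Rh,\ 0<t<cs\}$$
is disjoint from $\mathcal C$. Its boundary contains $M\setminus M'$ and the side $\{s=Rh\}$ of $\mathcal C$, where $|f|^2\le\int|w|^2dt$. So (2.4)–(2.7) give
$$Q(w)\ge(1-Ch)\|dF\|^2-(1+Ch)\lambda^2\|F\|^2+\Bigl[\int_{\mathcal T}|\nabla w|^2-C\lambda\int_{\partial\mathcal T}|w|^2\Bigr].$$
Cut $\mathcal T$ into $O(\eta^{-d-1}h^{1-d})$ cells, each uniformly bi-Lipschitz to a cube of side $\eta h$. If $w$ has mean zero on every cell, the trace and Poincaré inequalities give
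$$\int_{\partial\mathcal T}|w|^2\le C\eta h\int_{\mathcal T}|\nabla w|^2.$$
For a small fixed $\eta$, the bracket is therefore nonnegative on a subspace of codimension $O(\lambda^{d-1})$. On that subspace, $Q(w)<0$ implies $\|dF\|^2<(\lambda+C')^2\|F\|^2$. Since $w\mapsto F$ is linear, the upper bound follows. ∎

### 4.2. Main theorems

Proposition 4.1 and Theorem 1.2(i) give the first theorem at once.

**Theorem 4.2.** *For every compact manifold with edges, inner or outer,*
$$\mathsf N(\lambda)=\kappa_0\lambda^d+O(\lambda^{d-1})\qquad\text{as }\lambda\to+\infty.$$

**Theorem 4.3.** *Suppose that all edges are outer and that the partially periodic points have measure zero. Then* (1.3) *holds with*
$$\kappa_1=\frac{(d-1)\omega_d}{2(2\pi)^d}\int_YH\,dy+\frac1{(2\pi)^{d-1}}\int_{B^*Z}\Bigl(\frac1\pi\sum_{j=1}^2\arctan\frac{\tau}{m_j}-\frac12\Bigr)dp.$$

*Proof.* Use the collar (B), take $\varepsilon=h^{1/2}$ in (2.6), and put $\gamma_\pm=1\pm3h^{1/2}$. For small $h$,
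$$q^{\theta_-}(f)+\gamma_-Q(v)\le Q(w)\le q^{\theta_+}(f)+\gamma_+Q(v).$$
For either bounding form, the space of pairs $(f,v)$ splits into three orthogonal parts:

- the pairs $(f,0)$ with $f\in H^1_0(M)$;
- the pairs $(0,v)$ with $b(v)=0$, on which the form is positive;
- the pairs made of the extension of $b$ that defines $\mathcal D$ and the minimizer that defines $\mathcal M$.

Its index is therefore $\mathsf n_{\mathsf D}(q^\theta)+\mathsf n(\mathcal D+\gamma\mathcal M)$. By (3.4) and Proposition 3.2, both indices have the asserted asymptotics. ∎

### 4.3. Discussion

**Remark 4.4.** The proof in [9] develops propagation of singularities for the nonlocal operator $\Lambda$ at the edge, and then applies Tauberian arguments and successive approximations. For (1.3) it also needs a positive commutator estimate in a sector. None of these steps occurs here. Proposition 4.1 uses only the region $t<cs$, so it needs no information on the sector, its eigenvalues or its singular solutions.

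**Remark 4.5.** Several ingredients come from earlier work.

(i) The splitting (2.3) is a Born–Oppenheimer reduction. Pankrashkin and Popoff [12] used it for the low eigenvalues of Robin Laplacians. Khalile, Ourmières-Bonafos and Pankrashkin [10] treated planar corners. Here it is applied up to energy zero, in a collar that shrinks at the edge. Proposition 2.3 combines Liouville's transformation with the usual proof of Hardy's inequality.

(ii) The first identity in (3.5) is Friedlander's [1]. The closest predecessor of Proposition 3.2 is the theorem of Hassell and Ivrii [4], in which $\mathcal M$ is a scalar and trajectories do not branch. For branching billiards see [14].

(iii) More is known in special geometries: cuboids [3], curvilinear polygons [11], [2], and the regular tetrahedron [13]. The last paper obtains a two-term formula with inner edges, by Mourre estimates and a Tauberian argument.

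## Appendix A. Riesz means

**Proposition A.1.** *Let $d\ge2$ and $r=d+1$. There is a compact manifold with edges for which no formula*
$$\mathsf N*\lambda_+^{r-1}=\sum_k(c_k+c_k'\log\lambda)\lambda^{d+r-k}+O(\lambda^{d-1})\tag{A.1}$$
*holds with a finite sum over integers $k$.*

*Proof.* Let $S$ be a circular sector of angle $3\pi/2$ with vertex $0$, and let $X=S\times\mathbb T^{d-1}$. The conformal map $x\mapsto x^{2/3}$ shows that the Poisson kernel $P_x$ of $S$ lies in $L^2(\partial S)$. It also shows that $P_x(y)\sim\beta(x)|y|^{-1/3}$ as $y\to0$, with $\beta$ not constant. Choose $x,x'$ in a disc $D\Subset S$ with $\beta(x)\ne\beta(x')$. Then $P_x-P_{x'}\notin L^4(\partial S)$.

Take $0\le\chi\in C_0^\infty(S)$ with $\chi=1$ on $D$. Let $\Lambda_1,\Lambda_2$ correspond to the flat metric $g$ and to $(1+\chi)g$. Let $w_1,w_2$ be the respective harmonic extensions of $u$, and put $\tilde\chi=(1+\chi)^{(d-1)/2}-1$. By the Dirichlet principle,
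$$((\Lambda_2-\Lambda_1)u,u)=\int|\nabla(w_2-w_1)|^2+\int\tilde\chi|\nabla w_2|^2\le\int\tilde\chi|\nabla w_1|^2.\tag{A.2}$$

The function $x\mapsto\|w_1(x,\cdot)\|_{L^2(\mathbb T^{d-1})}$ is subharmonic, so it is at most $\|P_x\|\,\|u\|$. Interior estimates give $|\nabla w_1|\le C\|u\|$ on the support of $\tilde\chi$. Hence the last form in (A.2) is of trace class. It follows that $\Xi=\mathsf N_1-\mathsf N_2\ge0$ is integrable.

The middle expression in (A.2) is at least a constant times $\int_{D\times\mathbb T^{d-1}}|\nabla w_1|^2$. So it dominates $|(u,\psi)|^2$, where $\psi$ is a small multiple of $P_x-P_{x'}$. Thus $\Lambda_3=\Lambda_1+(\cdot,\psi)\psi$ lies between $\Lambda_1$ and $\Lambda_2$, and $0\le\Xi_3:=\mathsf N_1-\mathsf N_3\le\Xi$.

Suppose that (A.1) holds for both metrics. Take $\phi\in C_0^\infty(0,\infty)$ with $\phi\ge1_{[1,2]}$. Integrating by parts $d+1$ times shows that $\int\Xi(\lambda)\phi(\lambda/L)\,d\lambda$ is a combination of terms $L^j$ and $L^j\log L$, with integer $j$, plus $O(L^{-1})$. It tends to zero, so it is $O(L^{-1}\log L)$. Hence $\int\lambda^{3/4}\Xi_3\,d\lambda<\infty$.

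Krein's formula for a rank-one perturbation reads
$$\log\bigl(1+((\Lambda_1+t)^{-1}\psi,\psi)\bigr)=\int_0^\infty\frac{\Xi_3(\lambda)}{\lambda+t}\,d\lambda.$$
Multiplying by $t$, we find as $t\to\infty$
$$\|\psi\|^2-(\Lambda_1(\Lambda_1+t)^{-1}\psi,\psi)=\int\Xi_3\,d\lambda+O(t^{-3/4}).$$
The second term on the left tends to zero, so it is $O(t^{-3/4})$. The spectral measure of $\psi$ therefore has mass $O(t^{-3/4})$ above $t$, and $\psi$ lies in the domain of $\Lambda_1^{1/4}$. By interpolation with the form domain $H^{1/2}(Y)$, this domain is $H^{1/4}(Y)$. Since $\psi$ does not depend on the torus variables, $\psi\in H^{1/4}(\partial S)\subset L^4(\partial S)$. This is a contradiction, so (A.1) fails for one of the two metrics. ∎
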